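\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ball}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\TV}{\mathrm{TotVar}\,}
\newcommand{\step}[1]{\smallskip\noindent{\sc Step #1.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Boundary Riemann problem without a priori bounds]{Uniqueness for the boundary Riemann problem without a priori bounds on the solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the boundary Riemann problem with small data for a strictly hyperbolic system of conservation laws, when the boundary condition is expressed through a viscous boundary layer. Christoforou and Spinolo proved uniqueness among self-similar solutions whose total variation and boundary layer are small. We remove these restrictions. First, uniqueness holds among measurable Liu admissible solutions with values in a fixed ball, and this requires no entropy. Second, if there is a convex entropy and the viscosity is dissipative, uniqueness holds among all bounded self-similar entropy solutions whose jumps satisfy the viscosity criterion, whatever the size of the waves and of the boundary layer. The second result applies near every state of an open dense set, and near every state if each field is genuinely nonlinear or linearly degenerate. Two examples show that it can fail at the remaining states. The boundary may be characteristic.
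\end{abstract}

\maketitle

\section{Introduction and main results}

Consider the strictly hyperbolic system of conservation laws
\begin{equation}\label{e:cl}
\partial_t U+\partial_x F(U)=0,
\end{equation}
where $U$ takes values in an open convex set $\Omega\subseteq\R^n$ and $F$ is smooth. We denote by $\lambda_1<\dots<\lambda_n$ the eigenvalues of $DF$, and by $r_i$, $l_i$ right and left eigenvectors with $l_i\cdot r_i=1$. A general reference is the book by Dafermos~\cite{D}.

The boundary Riemann problem arises as the formal limit $\epsilon\to0^+$, on the half line $x>0$, of
\begin{equation}\label{e:visc}
\partial_t U+\partial_x F(U)=\epsilon\,\partial_x\big(B(U)\partial_xU\big),\qquad U(0,x)=U_0,\quad U(t,0)=U_D,
\end{equation}
where $U_0$ and $U_D$ are constant states. The limit does not usually attain the value $U_D$. Instead, there is a state $\underline U$, equal to the trace or joined to it by a stationary jump, and a \emph{boundary layer} $W:[0,+\infty[\,\to\Omega$ such that
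\begin{equation}\label{e:bl}
B(W)W'=F(W)-F(\underline U),\qquad W(0)=U_D,\qquad \lim_{y\to+\infty}W(y)=\underline U .
\end{equation}
As a result the limit depends on $B$, as shown by Gisclon and Serre~\cite{Gis,GS}.

Solutions were constructed by Joseph and LeFloch~\cite{JL}, Ancona and Bianchini~\cite{AB}, and Bianchini and Spinolo~\cite{BS,BS2}. The last two papers allow singular viscosity matrices, and Ancona, Marson and Spinolo~\cite{AMS} built on them to prove existence for general data of small total variation. The uniqueness criterion is due to Christoforou and Spinolo~\cite[Theorem 1.1]{CS}, who extended the analysis of the Riemann problem by Bianchini~\cite{Bia}. They assume that $\Omega=\R^n$, that there is a strictly convex entropy and that $B$ is dissipative. For $|U_0-U_D|\le\delta$ they obtain a unique solution $U=V(x/t)$ satisfying Liu's condition and~\eqref{e:bl}, within the class defined by
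\begin{equation}\label{e:apriori}
\TV V\le C\delta,\qquad |W-\underline U|\le C\delta,\qquad |W'|\le C\delta
\end{equation}
and by the differentiability of $V$ on its intervals of continuity.

For the Riemann problem on the whole line, the bound on the total variation was replaced by smallness in $L^\infty$ by Heibig~\cite{H} for genuinely nonlinear systems, and by Elling and Roberts~\cite{ER} when linearly degenerate fields are also present. Plohr, Schecter and Marchesin~\cite{PSM} describe bounded self-similar solutions of general strictly hyperbolic systems, without admissibility conditions, and obtain bounded variation when there are finitely many discontinuities. For isentropic gas dynamics with inflow or outflow boundary conditions, see also the weak-BV stability theory of Kang, Meng, Oh and Vasseur~\cite{KMOV}.

In this paper we ask whether the smallness of the \emph{data} alone implies uniqueness. We work in the following class.

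\begin{defn}
A \emph{self-similar solution} with data $(U_0,U_D)$ is a pair $(V,W)$ such that:
\begin{enumerate}
\item $V:\R\to\Omega$ is measurable, takes values in a compact subset of $\Omega$, and $V(x/t)$ is a distributional solution of~\eqref{e:cl} for $t>0$;
\item $V(\xi)=U_0$ for large $\xi$, and $V$ equals a constant $\underline U$ for $\xi<0$;
\item $W$ satisfies~\eqref{e:bl}.
\end{enumerate}
Given an entropy pair $(\eta,q)$, it is an \emph{entropy solution} if $U=V(x/t)$ satisfies $\partial_t\eta(U)+\partial_xq(U)\le0$.
\end{defn}

The extension of $V$ to $\xi<0$ only serves to record the stationary jump at the boundary. Since $V$ need not have one-sided limits, we use the accumulation states of~\cite{PSM}; see also~\cite{ER}. A state $U^+$ is a \emph{right cluster value} of $V$ at $\xi$ if, for every $h>0$, the inequality $|V-U^+|<h$ holds on a subset of $]\xi,\xi+h[$ of positive measure. Left cluster values are defined likewise. A \emph{jump} of $V$ with speed $\xi$ is a pair $U^-\ne U^+$ consisting of a left and a right cluster value at $\xi$. For functions of bounded variation this is the usual notion.

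We fix $U_*\in\Omega$ and write $\ball_\rho$ for the ball of center $U_*$ and radius $\rho$. The hypotheses are listed in Section~\ref{s:hyp}, and Liu's condition is recalled in Section~\ref{s:red}. The first theorem removes the assumptions on the variation and regularity of $V$. It also replaces the entropy and the dissipativity of $B$ by a weaker, algebraic condition.

\begin{thm}\label{t:local}
Assume Hypotheses~\ref{h:hyp} and~\ref{h:spec}. There are $\rho,\delta,C>0$ such that, for all $U_0,U_D\in\ball_\delta$, there is exactly one self-similar solution $(V,W)$ that takes values in $\ball_\rho$ and whose jumps are admissible in the sense of Liu. It satisfies
\[
\TV V+\TV W\le C|U_0-U_D| .
\]
If $\tilde V$ corresponds to data $\tilde U_0,\tilde U_D\in\ball_\delta$, then for every $T>0$
\[
\int_0^T|V-\tilde V|\,d\xi\le C(1+T)\big(|U_0-\tilde U_0|+|U_D-\tilde U_D|\big).
\]
\end{thm}

Next we remove the ball $\ball_\rho$. Far from its base point a Hugoniot locus need not consist of regular curves, so for large jumps we use the viscosity criterion. Set
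\begin{equation}\label{e:R}
R(U;\sigma,P)=F(U)-\sigma U-P .
\end{equation}
A \emph{viscous path} with parameters $(\sigma,P)$ is a Lipschitz curve $Y:[0,\ell]\to\Omega$ that ends at a zero of $R$ and such that $B(Y)Y'$ is a nonnegative multiple of $R(Y)$ at almost every point where $R(Y)\neq0$. A jump with speed $\sigma$ \emph{admits a viscous path} if there is one from $U^-$ to $U^+$, with parameters $(\sigma,F(U^+)-\sigma U^+)$. This covers viscous shock profiles, chains of profiles, contact discontinuities and weak Liu admissible jumps; see Section~\ref{s:man}.

Let $\Gamma_i$ be the maximal integral curve of $r_i$ through $U_*$. We call the $i$-th field \emph{exceptional at $U_*$} if $\lambda_i(U_*)\ge0$ and $\lambda_i$ is constant along the whole of $\Gamma_i$, but the field is not linearly degenerate in any neighborhood of $U_*$. Our main result is the following.

\begin{thm}\label{t:global}
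Assume Hypotheses~\ref{h:hyp} and~\ref{h:entr}, and assume that no field is exceptional at $U_*$. There is $\delta>0$ such that, for all $U_0,U_D\in\ball_\delta$, there is exactly one self-similar entropy solution whose jumps admit viscous paths. It is the solution of Theorem~\ref{t:local}.
\end{thm}

Here $\delta$ does not depend on the size of $V$, of $W$ or of the viscous paths. Genuinely nonlinear fields and linearly degenerate fields are never exceptional. For an arbitrary system, the $i$-th field can be exceptional only on the boundary of the open set $\{\nabla\lambda_i\cdot r_i\neq0\}$. Hence the theorem always applies on an open dense set of states $U_*$.

If $\delta$ is allowed to depend on an arbitrarily large bound for the solution, we have two variants. In the second, strong shocks are only subject to the entropy inequality.

\begin{thm}\label{t:compact}
Assume Hypotheses~\ref{h:hyp} and~\ref{h:entr}, and let $K\subset\Omega$ be a compact neighborhood of $U_*$. There is $\delta>0$ such that the following holds for all $U_0,U_D\in\ball_\delta$.
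\begin{enumerate}
\item Suppose that $\Gamma_i$ is not a closed curve for any exceptional field; this is always true if $n\le2$. Then the solution of Theorem~\ref{t:local} is the only self-similar entropy solution with values in $K$ whose jumps admit viscous paths in $K$.
\item Suppose that, for each $i$ with $\lambda_i(U_*)\ge0$, either the $i$-th field is linearly degenerate near $U_*$, or no state $U\in K\setminus\{U_*\}$ satisfies both
\begin{equation}\label{e:sonic}
F(U)-F(U_*)=\lambda_i(U_*)(U-U_*),\qquad q(U)-q(U_*)=\lambda_i(U_*)\big(\eta(U)-\eta(U_*)\big).
\end{equation}
Then the solution of Theorem~\ref{t:local} is the only self-similar entropy solution such that $V$ takes values in $K$ and the jumps with both states in $\ball_\rho$ are Liu admissible.
\end{enumerate}
\end{thm}

One would like Theorem~\ref{t:global} to hold at every state. This is false, even under the hypotheses of~\cite{CS}.

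\begin{thm}\label{t:ex}
There are systems satisfying Hypotheses~\ref{h:hyp} and~\ref{h:entr}, with $\eta=|U|^2/2$, and data $U_0^j,U_D^j\to U_*$ with the following property. For every large $j$ there is a self-similar solution with $V\equiv U_0^j$, and $V$ differs on $\xi>0$ from the solution of Theorem~\ref{t:local}. One can take either
\begin{enumerate}
\item $\Omega=\R^3$ and $B$ symmetric and positive definite; or
\item $\Omega\subset\R^5$, $B\equiv I$, and all the boundary layers in a fixed compact subset of $\Omega$.
\end{enumerate}
\end{thm}

By part (1), the smallness of $W$ in~\eqref{e:apriori} cannot simply be deleted, and the assumption on exceptional fields cannot be dropped from Theorem~\ref{t:global}. By part (2), closed curves cannot be allowed in Theorem~\ref{t:compact}(1). We do not know whether the second phenomenon can occur when $\Omega=\R^n$.

As in~\cite[Theorem 1.2]{CS}, it follows that two approximations with the same boundary layer equation have the same limit, provided both limits belong to one of the uniqueness classes above. We do not study the convergence of~\eqref{e:visc}, and we only consider invertible $B$. Theorem~\ref{t:local} also covers the Riemann problem: take $B=I$ and add a large multiple of $U$ to $F$. It thus gives a version of the results of~\cite{H,ER} for arbitrary characteristic fields, with Liu's condition in place of the entropy inequality.

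The proofs rest on a Lyapunov--Schmidt reduction of the integrated equation for $V$. It turns Liu's condition~\cite{Liu} into Oleinik's scalar condition~\cite{O}, and the boundary condition into one of the type of Bardos, le Roux and N\'ed\'elec~\cite{BLN}. The resulting fixed point problem for wave fans is related to the convex envelope constructions in~\cite{BB,Bia,BS}. For large solutions we combine the reduction with the relative entropy of Dafermos and DiPerna~\cite{D79,DP} and with the classical gradient-like structure of the profile equation, which goes back to Godunov~\cite{G}.

Section~\ref{s:pre} contains the reduction and the facts on invariant manifolds that we need. Theorem~\ref{t:local} is proved in Section~\ref{s:local}, Theorems~\ref{t:global} and~\ref{t:compact} in Section~\ref{s:global}, and Theorem~\ref{t:ex} in Section~\ref{s:ex}.

\subsection{Hypotheses}\label{s:hyp}

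\begin{hyp}\label{h:hyp}
$F$ and $B$ are smooth on $\Omega$, and $DF(U)$ has $n$ distinct real eigenvalues for every $U\in\Omega$.
\end{hyp}

Let $A=DF(U_*)$, let $\lambda_i^*=\lambda_i(U_*)$, and let $k-1$ be the number of negative $\lambda_i^*$. We call the boundary \emph{characteristic} if $A$ is singular, that is, if $\lambda_k^*=0$.

\begin{hyp}\label{h:spec}
$B(U_*)$ is invertible and:
\begin{itemize}
\item[(a)] $B(U_*)^{-1}A$ has no nonzero purely imaginary eigenvalue;
\item[(b)] if the boundary is characteristic, then $l_k\cdot Br_k>0$ at $U_*$;
\item[(c)] $\R^n=E^s\oplus\mathrm{span}\{r_k(U_*),\dots,r_n(U_*)\}$, where $E^s$ is the stable space of $B(U_*)^{-1}A$.
\end{itemize}
\end{hyp}

In the characteristic case, (b) shows that $Av=B(U_*)r_k$ has no solution. So $0$ is an algebraically simple eigenvalue of $B(U_*)^{-1}A$.

\begin{hyp}\label{h:entr}
There are smooth functions $\eta,q$ on $\Omega$ such that $Dq=D\eta\,DF$, the matrix $D^2\eta$ is positive definite, and $D^2\eta(U)v\cdot B(U)v>0$ for all $U\in\Omega$ and $v\ne0$.
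\end{hyp}

For $\Omega=\R^n$, Hypotheses~\ref{h:hyp} and~\ref{h:entr} are the assumptions of~\cite{CS}. The next lemma is essentially known~\cite{Gis,MP}.

\begin{lemma}\label{l:imply}
Hypotheses~\ref{h:hyp} and~\ref{h:entr} imply Hypothesis~\ref{h:spec} at every state and for every flux $\pm(F(U)-\sigma U)$.
\end{lemma}

\begin{proof}
These fluxes satisfy Hypotheses~\ref{h:hyp} and~\ref{h:entr} as well, so it suffices to treat $F$. Let $E=D^2\eta(U_*)$ and $B=B(U_*)$, and recall that $EA$ is symmetric. If $Av=\mathrm{i}\tau Bv$ with $v\neq0$ and $\tau\in\R$, then $0=\mathrm{Im}(v^*EAv)=\tau\,\mathrm{Re}(v^*EBv)$, so $\tau=0$. Condition (b) holds because $l_k$ is a positive multiple of $Er_k$.

Along solutions of $Bv'=Av$ we have $(v\cdot EAv)'=2v'\cdot EBv'$. So the form $v\cdot EAv$ is negative definite on $E^s$ and positive definite on the unstable space $E^u$. Hence $E^s$ meets $\mathrm{span}\{r_k,\dots,r_n\}$ trivially, $\dim E^s\le k-1$, and $\dim E^u$ is at most the number of positive $\lambda_i^*$. By (a) and (b), both inequalities are equalities.
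\end{proof}

\section{Preliminary results}\label{s:pre}

After an affine change of variables and the addition of a constant to $F$, we have $U_*=0$, $F(0)=0$ and $A=\mathrm{diag}(\lambda_1^*,\dots,\lambda_n^*)$. We denote the standard basis by $e_1,\dots,e_n$. Under Hypothesis~\ref{h:entr} the eigenvectors of $A$ are orthogonal with respect to $D^2\eta(0)$, so we can also assume that $D^2\eta(0)=I$, $\nabla\eta(0)=0$ and $\eta(0)=q(0)=0$. The letters $c,C$ denote positive constants depending only on the system and on $U_*$. Any further dependence is shown by a subscript.

\subsection{Self-similar solutions}

The function $V(x/t)$ solves~\eqref{e:cl} if and only if there is a Lipschitz function $P$ such that
\begin{equation}\label{e:P}
R\big(V(\xi);\xi,P(\xi)\big)=0,\qquad P'(\xi)=-V(\xi)\qquad\text{for a.e. }\xi;
\end{equation}
see~\cite[Section 9.1]{D}. By continuity, every cluster value at $\xi$ is a zero of $R(\cdot\,;\xi,P(\xi))$. In particular, jumps satisfy the Rankine--Hugoniot conditions, and $P(0)=F(\underline U)$.

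\subsection{Reduction to a scalar equation}\label{s:red}

Fix $i$ and write $\lambda=\lambda_i^*$. We denote the $i$-th components of $U$, $U^\pm$, $\underline U$, $V(\xi)$ by $u$, $u^\pm$, $\underline u$, $u(\xi)$, and we set $\pi U=U-ue_i$. Let $\nu$ be a smooth vector field with $\nu(0)=e_i$. By the Implicit Function Theorem, for $(a,\sigma,P)$ near $(0,\lambda,0)$ the system
\begin{equation}\label{e:gamma}
R(\gamma;\sigma,P)=H\,\nu(\gamma),\qquad \gamma\cdot e_i=a
\end{equation}
has a unique small solution $(\gamma,H)(a,\sigma,P)\in\R^n\times\R$, and this solution is smooth. The small zeros of $R$ are exactly the points $\gamma$ at which $H=0$. Linearizing~\eqref{e:gamma} we find
\begin{equation}\label{e:lin}
\gamma=0,\quad H=0,\quad \partial_a\gamma=e_i,\quad \partial_aH=\lambda-\sigma,\quad \nabla_PH=-e_i\qquad\text{at }(0,\sigma,0).
\end{equation}
The parameters enter~\eqref{e:gamma} through $\sigma\gamma+P$, so $\partial_\sigma(\gamma,H)=D_P(\gamma,H)\gamma$. Hence, wherever $P'=-V$,
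\begin{equation}\label{e:transport}
\frac{d}{d\xi}(\gamma,H)\big(a,\xi,P(\xi)\big)=D_P(\gamma,H)\,\big(\gamma-V(\xi)\big).
\end{equation}
If moreover~\eqref{e:P} holds at $\xi$ and $V(\xi)$ is small, then $V(\xi)=\gamma(u(\xi),\xi,P(\xi))$. By~\eqref{e:lin} we then have
\begin{equation}\label{e:key}
\frac{d}{d\xi}H\big(a,\xi,P(\xi)\big)=m\,\big(u(\xi)-a\big).
\end{equation}
Here and below, $m$ stands for a factor in $[1/2,2]$.

Apply~\eqref{e:key} to a small constant function $V\equiv U$. The function $H(a,\sigma,F(U)-\sigma U)$ vanishes at $a=u$. Its quotient by $a-u$ is smooth, vanishes at $(a,\sigma,U)=(0,\lambda,0)$, and has $\sigma$-derivative $-m$. Therefore there is a smooth function $\sigma_i(a,U)$ such that
\begin{equation}\label{e:hug}
H\big(a,\sigma,F(U)-\sigma U\big)=m\,(a-u)\big(\sigma_i(a,U)-\sigma\big).
\end{equation}
Thus $\sigma_i(a,U)$ is the shock speed along the $i$-th Hugoniot curve through $U$, parameterized by the $i$-th component. If the field is linearly degenerate near $0$, then $\sigma_i(a,U)=\lambda_i(U)$.

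A jump between small states, with speed $\sigma$ close to $\lambda$, is \emph{admissible in the sense of Liu} if $\sigma_i(a,U^+)\le\sigma$ for all $a$ between $u^-$ and $u^+$. By~\eqref{e:hug}, for any choice of $\nu$ this is equivalent to
\begin{equation}\label{e:ole}
(u^+-u^-)\,H\big(a,\sigma,F(U^+)-\sigma U^+\big)\ge0\quad\text{for all $a$ between $u^-$ and $u^+$}.
\end{equation}

\subsection{Invariant manifolds}\label{s:man}

Assume that the flux $F(U)-\lambda U$ satisfies Hypothesis~\ref{h:spec}(a),(b). Near $(0,\lambda,0)$ consider the system
\begin{equation}\label{e:ode}
B(W)W'=R(W;\sigma,P),\qquad \sigma'=0,\qquad P'=0 .
\end{equation}
We use the standard theorem that a smooth vector field has, near an equilibrium, a center-stable manifold, a center manifold inside it, and an invariant strong stable foliation of the former over the latter, all of any prescribed finite smoothness; see~\cite[Chapter 5]{SSTC}. For~\eqref{e:ode} the center space is a graph over the variables $(W\cdot e_i,\sigma,P)$. We obtain $C^2$ functions $\omega(a,\sigma,P)$, $\alpha(W,\sigma,P)$ and $\beta(W,\sigma,P)$ with the following properties.
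\begin{itemize}
\item[(M1)] The curve $a\mapsto\omega(a,\sigma,P)$ is locally invariant and contains all the small equilibria. On it, $\omega\cdot e_i=\beta=a$ and $\alpha=0$. We write the flow on it as $a'=f(a,\sigma,P)$.
\item[(M2)] The map $\alpha$ is a submersion, and the kernel of $D\alpha(0,\lambda,0)$ is the center-stable space of the linearized system. The set $\{\alpha=0\}$ is locally invariant and contains every solution that stays close enough to $(0,\lambda,0)$ for all $y\ge0$.
\item[(M3)] Along a solution in $\{\alpha=0\}$, the function $a=\beta(W,\sigma,P)$ solves $a'=f(a,\sigma,P)$. As long as the solution stays near $(0,\lambda,0)$, the difference $W-\omega(a)$ and its derivative are bounded by $Ce^{-cy}|W(0)-\omega(a(0))|$.
\end{itemize}

\begin{lemma}\label{l:sign}
With $\nu\equiv e_i$, the functions $f$ and $H$ have the same sign near $(0,\lambda,0)$.
\end{lemma}

\begin{proof}
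By (M1) they have the same zeros. Differentiate the identity $B(\omega)\,\partial_a\omega\,f=R(\omega;\sigma,P)$ with respect to $P$ in the direction $e_i$, at the point $(0,\lambda,0)$. There $\partial_a\omega=e_i$, and the $i$-th component gives $B_{ii}(0)\,\nabla_Pf\cdot e_i=-1$. So $f$ and $H$ are both strictly decreasing along the lines $t\mapsto P+te_i$. Both vanish at $t=H(a,\sigma,P)$.
\end{proof}

Under Hypothesis~\ref{h:entr}, Lemma~\ref{l:imply} lets us apply these facts at every state and for every field. We note two consequences. First, by~\eqref{e:ole} and Lemma~\ref{l:sign}, a weak Liu admissible jump admits a viscous path, namely the arc of $\omega$ from $u^-$ to $u^+$. This observation is due to Majda and Pego~\cite{MP}. Second, every boundary layer or viscous profile has finite length, and so can be reparameterized as a viscous path. Indeed, the convergence to a hyperbolic equilibrium is exponential, and near any other equilibrium we can use (M3), where $a$ is monotone.

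\section{Proof of Theorem~\ref{t:local}}\label{s:local}

In this section $\nu\equiv e_i$. Then $\gamma$ depends on $P$ only through $\pi P$, and
\begin{equation}\label{e:split}
H(a,\sigma,P)=H(a,\sigma,\pi P)-P\cdot e_i .
\end{equation}
We choose a small $\e>0$, then $\rho\ll\e^3$, then $\delta\ll\rho$. The intervals $J_i=[\lambda_i^*-\e,\lambda_i^*+\e]$ are disjoint, and $0\in J_i$ only if $\lambda_i^*=0$.

Fix $i$, and let $\xi_+=\lambda+\e$ and $\xi_-\in\{\lambda-\e,\lambda\}$. Let $|b|,|U^+|\le\e^3$, and let $I$ be the closed interval with endpoints $b$ and $u^+$. A \emph{fan} on $[\xi_-,\xi_+]$ with data $(b,U^+)$ is a solution $(V,P)$ of~\eqref{e:P} on this interval such that $|V|\le\e^2$, $P(\xi_+)=F(U^+)-\xi_+U^+$, $u(\xi)\in I$ a.e., and
\begin{equation}\label{e:fan}
(u^+-b)\,H\big(a,\xi,P(\xi)\big)\ge0\qquad\text{for all }a\in I,\ \xi\in[\xi_-,\xi_+].
\end{equation}

\subsection{A monotonicity result}

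\begin{lemma}\label{l:mono}
Let $V:\R\to\ball_\rho$ satisfy~\eqref{e:P} and have Liu admissible jumps. Then $V$ is constant on each interval at distance at least $\e/2$ from all the $\lambda_j^*$. On $J_i$ it is a fan with data $(u^-,U^+)$, where $U^\pm$ are its values near the endpoints of $J_i$.
\end{lemma}

\begin{proof}
On the intervals in the first assertion, $|R(U;\xi,P)-R(\tilde U;\xi,P)|\ge\e|U-\tilde U|/4$ for $U,\tilde U\in\ball_\rho$. So $V$ is locally Lipschitz there, and $(DF(V)-\xi)V'=0$ gives $V'=0$.

On $J_i$ write $H(a,\xi)=H(a,\xi,P(\xi))$. We claim that
\begin{equation}\label{e:maxmin}
H(a,\cdot)\le0\text{ at its interior local maxima},\qquad H(a,\cdot)\ge0\text{ at its interior local minima}.
\end{equation}
Let $\xi_0$ be an interior local maximum. By~\eqref{e:key}, $u\ge a$ on a set of positive measure in each left neighborhood of $\xi_0$. Likewise $u\le a$ on a set of positive measure in each right neighborhood. So there are a left cluster value with $i$-th component $\ge a$ and a right cluster value with $i$-th component $\le a$. If both components equal $a$, then $H(a,\xi_0)=0$. Otherwise~\eqref{e:ole} gives $H(a,\xi_0)\le0$. Minima are treated in the same way.

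Next, $u$ is monotone on the set where~\eqref{e:P} holds. If not, this set contains points $\xi_1<\xi_2<\xi_3$ such that, say, $u(\xi_2)>a>\max\{u(\xi_1),u(\xi_3)\}$ for some $a$; the opposite case is symmetric. By~\eqref{e:key}, the minimum of $H(a,\cdot)$ on $[\xi_1,\xi_2]$ is attained in the interior and is less than $H(a,\xi_2)$. Its maximum on $[\xi_2,\xi_3]$ is attained in the interior and is greater than $H(a,\xi_2)$. This contradicts~\eqref{e:maxmin}.

Hence $u$ lies between $u^-$ and $u^+$. If $u^-<a<u^+$, then $H(a,\cdot)$ decreases near the left end of $J_i$ and increases near the right end. Its minimum is therefore interior, hence nonnegative. The case $u^+<a<u^-$ is symmetric, and~\eqref{e:fan} follows by continuity.
\end{proof}

\subsection{Existence and uniqueness of fans}

\begin{lemma}\label{l:fan}
There is exactly one fan with data $(b,U^+)$, and the map $(b,U^+)\mapsto V\in L^1(\xi_-,\xi_+)$ has Lipschitz constant $C\e$. The fan satisfies $\TV V\le C|u^+-b|$, its jumps are Liu admissible, and $V=U^+$ near $\xi_+$. If $\xi_-=\lambda-\e$, then near $\xi_-$ the function $V$ is constant and $u=b$.
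\end{lemma}

\begin{proof}
Let $\mathcal X$ be the set of $\e$-Lipschitz functions $p:[\xi_-,\xi_+]\to e_i^\perp$ with $|p|\le\e^2$, endowed with the uniform distance. For $p\in\mathcal X$ set $h_p(a,\xi)=H(a,\xi,p(\xi))$. By~\eqref{e:lin}, for $|a|\le\e^3$,
\begin{equation}\label{e:mixed}
\partial_ah_p=\lambda-\xi+O(\e^2),\qquad \partial_\xi\partial_ah_p\le-1/2 .
\end{equation}
If $b\le u^+$, let $u_p(\xi)$ be a minimum point of $h_p(\cdot,\xi)$ on $I$. If $b>u^+$, let it be a maximum point. We write the argument in the first case, the second being symmetric. Set $M_p(\xi)=h_p(u_p(\xi),\xi)$. This function is Lipschitz, and $h_p(u_p(\xi_0),\cdot)-M_p$ has a minimum at $\xi_0$ for each $\xi_0$. Hence
\begin{equation}\label{e:env}
M_p'(\xi)=\partial_\xi h_p\big(u_p(\xi),\xi\big)\qquad\text{a.e.}
\end{equation}

\step{1} We estimate the dependence of $u_p$ on $p$. If two functions on $I$ satisfy $g_1'>g_2'$, then no minimum point of $g_1$ exceeds a minimum point of $g_2$. So by~\eqref{e:mixed} every choice of $u_p$ is nondecreasing, and the minimum point is unique outside a countable set of $\xi$.

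Let $d=\|p-\tilde p\|_\infty>0$. By~\eqref{e:mixed}, $\partial_ah_p(\cdot,\xi)>\partial_ah_{\tilde p}(\cdot,\xi+Cd)$. Hence $u_p(\xi)\le u_{\tilde p}(\xi+Cd)$ whenever both sides are defined. The same holds with $p$ and $\tilde p$ exchanged. By integration,
\begin{equation}\label{e:dep1}
\|u_p-u_{\tilde p}\|_{L^1}\le C|u^+-b|\,\|p-\tilde p\|_\infty .
\end{equation}

\step{2} Keep $p$ fixed and move one endpoint of $I$ by a distance $d$, without crossing the other. Call the new functions $\tilde u_p$ and $\tilde M_p$. By the uniqueness of the minimum point, $u_p-\tilde u_p$ has a.e. a constant sign. By~\eqref{e:mixed} and~\eqref{e:env}, the derivative of $M_p-\tilde M_p$ also has a constant sign, and its modulus is at least $|u_p-\tilde u_p|/2$. Since $|\partial_ah_p|\le C\e$, we have $|M_p-\tilde M_p|\le C\e d$. Therefore
\begin{equation}\label{e:dep2}
\|u_p-\tilde u_p\|_{L^1}\le C\e d .
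\end{equation}
If the endpoints do cross, we pass through the case $b=u^+$ and obtain the same estimate.

\step{3} Set $V_p(\xi)=\gamma(u_p(\xi),\xi,p(\xi))$ and
\[
(\mathcal Tp)(\xi)=\pi\big(F(U^+)-\xi_+U^+\big)+\int_\xi^{\xi_+}\pi V_p .
\]
Since $|V_p|\le C\e^2$, we have $|\mathcal Tp|\le C\e^3$ and $\mathcal T$ maps $\mathcal X$ into itself. By~\eqref{e:dep1} and~\eqref{e:dep2}, the map $(p,b,u^+)\mapsto V_p\in L^1$ has Lipschitz constant $C\e$. So $\mathcal T$ is a contraction, and its fixed point $p$ depends on the data with Lipschitz constant $C$. Consequently $V_p\in L^1$ depends on the data with Lipschitz constant $C\e$.

If $(V,P)$ is a fan, then $\pi P\in\mathcal X$. Since $H(u(\xi),\xi,P(\xi))=0$, conditions~\eqref{e:split} and~\eqref{e:fan} give $u=u_{\pi P}$ a.e. So $\pi P$ is the fixed point, and this proves uniqueness.

Conversely, let $p$ be the fixed point, and set $V=V_p$ and $P=p+M_pe_i$. Then $|V|\le C\e^3$, and~\eqref{e:split} gives $R(V;\xi,P)=0$ and~\eqref{e:fan}. Moreover $p'=-\pi V$, and by~\eqref{e:env}
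\[
M_p'=\partial_\sigma H+\nabla_PH\cdot p'=\nabla_PH\cdot(V-\pi V)=-u_p .
\]
So $P'=-V$.

\step{4} By~\eqref{e:mixed}, $u=u^+$ for $\xi\ge\lambda+\e/2$ and $u=b$ for $\xi\le\lambda-\e/2$. In particular $V(\xi_+)=U^+$, so $P(\xi_+)$ has the required value. Since $u$ is monotone, \eqref{e:transport} with $a=u(\xi)$ gives
\[
|V(\xi')-V(\xi)|\le\big|V(\xi')-\gamma(u(\xi),\xi',P(\xi'))\big|+C\Big|\int_\xi^{\xi'}|u(\tau)-u(\xi)|\,d\tau\Big|\le C|u(\xi')-u(\xi)| .
\]
This proves the bound on $\TV V$ and shows that $V$ is constant where $u$ is. Finally, the jumps of $u$ have the sign of $u^+-b$, so~\eqref{e:fan} implies~\eqref{e:ole}.
\end{proof}

Let $T_i(s,U)$ be the left state of the fan on $J_i$ with data $(u+s,U)$. Then
\[
T_i(s,U)=\gamma\Big(u+s,\,\xi_-,\,F(U)-\xi_-U+\int_{J_i}(V-U)\Big),\qquad U=\gamma\big(u,\xi_-,F(U)-\xi_-U\big).
\]
In this region $D\gamma$ differs by $O(\e)$ from its value at $(0,\lambda,0)$. So Lemma~\ref{l:fan} yields
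\begin{equation}\label{e:T}
T_i(0,U)=U,\qquad \mathrm{Lip}\big(T_i(s,U)-U-se_i\big)\le C\e .
\end{equation}

\subsection{Conclusion of the proof}

\subsubsection{Boundary characteristic case}
Here the notation of Section~\ref{s:pre} refers to $i=k$ and $\lambda=0$.

\step{1} Given $s=(s_k,\dots,s_n)$, set
\[
U^+=T_{k+1}\big(s_{k+1},\dots,T_n(s_n,U_0)\dots\big),\qquad b=u^++s_k .
\]
Let $(V,P)$ be the fan on $[0,\e]$ with data $(b,U^+)$, and let $P_0=P(0)=F(U^+)+\int_0^\e(V-U^+)$. Consider the equations
\begin{equation}\label{e:system}
\alpha(U_D,0,P_0)=0,\qquad \beta(U_D,0,P_0)-b=0 .
\end{equation}
By Hypothesis~\ref{h:spec} there are $n-k+1$ of them. By~\eqref{e:T} and Lemma~\ref{l:fan}, on a ball of radius $c\e^3$ their left-hand side is a linear function of $(s,U_0,U_D)$, independent of $\e$, plus a function with Lipschitz constant $C\e$. For $U_0=U_D=0$ the linear part is
\[
s\mapsto\big(D_P\alpha\,Av,\ D_P\beta\,Av-s_k\big),\qquad v=\sum_{j>k}s_je_j,
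\]
where the derivatives are taken at the origin.

This map is invertible. Indeed, with $\sigma=0$ and $P=Av$ the linearization of~\eqref{e:ode} is $B(0)W'=A(W-v)$. So by (M2), $D_P\alpha\,Av=0$ means that $v\in E^s\oplus\R e_k$. Hypothesis~\ref{h:spec}(c) then gives $v=0$, and hence $s_k=0$ on the kernel.

By the Contraction Mapping Theorem, for $U_0,U_D\in\ball_\delta$ system~\eqref{e:system} has exactly one solution with $|s|\le c\e^3$, and this solution is a Lipschitz function of the data. By (M1), $s=0$ when $U_D=U_0$. Hence $|s|\le C|U_0-U_D|$.

\step{2} We prove uniqueness. Let $(V,W)$ be as in the theorem, and let $U^+$ be the value of $V$ near $\xi=\e$. By Lemmas~\ref{l:mono} and~\ref{l:fan}, $U^+$ has the form in Step 1 with $|s_j|\le2\rho$, and $s_{k+1},\dots,s_n$ determine $V$ for $\xi\ge\e$. Let $P_0=F(\underline U)$. By (M2), $\alpha(U_D,0,P_0)=0$. Define $b=\beta(U_D,0,P_0)$. By (M3), the solution of $a'=f(a,0,P_0)$ starting at $b$ converges to $\underline u$. So Lemma~\ref{l:sign} gives
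\begin{equation}\label{e:bln}
(\underline u-b)\,H(a,0,P_0)>0\qquad\text{for $a$ strictly between $b$ and $\underline u$}.
\end{equation}
By Lemma~\ref{l:mono}, $V$ is a fan on $[-\e,\e]$ with data $(\underline u,U^+)$. If $\underline u-b$ and $u^+-\underline u$ had opposite signs, then~\eqref{e:bln} would contradict~\eqref{e:fan} at $\xi=0$ for some $a$ near $\underline u$. So $\underline u$ lies between $b$ and $u^+$. For $a$ between $b$ and $\underline u$, \eqref{e:key} then shows that $(u^+-b)H(a,\xi,P(\xi))$ is nondecreasing in $\xi$. By~\eqref{e:bln} it is nonnegative for $\xi\ge0$.

Thus on $[0,\e]$ the function $V$ is the fan with data $(b,U^+)$, and~\eqref{e:system} holds with $s_k=b-u^+=O(\rho)$. This determines $s$, hence $V$ on $\xi>0$ and $P_0$. Finally, $W$ is determined by its Cauchy problem, and $\underline U$ is its limit.

\step{3} We prove existence. Let $s$ solve~\eqref{e:system}, and define $V$ on $\xi>0$ by joining the corresponding fans with constant states. The function $H(\cdot,0,P_0)$ vanishes at $u(0^+)\in I$. Let $\underline u$ be its zero in $I$ closest to $b$, and set $V=\underline U=\gamma(\underline u,0,P_0)$ for $\xi<0$. Then $F(\underline U)=P_0$, so~\eqref{e:P} holds on $\R$. By~\eqref{e:fan}, the possible jump at $\xi=0$ satisfies~\eqref{e:ole}.

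By~\eqref{e:fan} and Lemma~\ref{l:sign}, the solution of $a'=f(a,0,P_0)$ starting at $b$ converges monotonically to $\underline u$. By~\eqref{e:system} and (M3), the solution $W$ starting at $U_D$ stays small and converges to $\underline U$, and $\TV W\le C(|s|+|U_0-U_D|)$. The estimates in the theorem now follow from Step 1 and Lemma~\ref{l:fan}. Since $\delta\ll\rho$, the solution takes values in $\ball_\rho$.

\subsubsection{Non characteristic boundary case}
By Lemmas~\ref{l:mono} and~\ref{l:fan}, the admissible functions $V$ are parameterized by $s=(s_k,\dots,s_n)$, and $\underline U=T_k(s_k,\dots,T_n(s_n,U_0)\dots)$. The equilibrium $\underline U$ of~\eqref{e:bl} is hyperbolic. Its local stable manifold is given by $n-k+1$ smooth equations $\alpha(W,\underline U)=0$, whose linearization at the origin says that $W-\underline U\in E^s$. A small boundary layer exists if and only if $\alpha(U_D,\underline U)=0$. By~\eqref{e:T} and Hypothesis~\ref{h:spec}(c), this equation determines $s$ as in Step 1, with the same estimates. \qed

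\section{Proof of Theorems~\ref{t:global} and~\ref{t:compact}}\label{s:global}

We now assume Hypotheses~\ref{h:hyp} and~\ref{h:entr}. Let $(V,W)$ be a self-similar entropy solution with data in $\ball_\delta$. Our aim is to show that it belongs to the class of Theorem~\ref{t:local}. We write $o(1)$ for quantities that tend to $0$ with $\delta$, uniformly over the solutions under consideration. Viscous paths, including the boundary layer, are parameterized by arc length.

\subsection{Entropy estimates}

Define
\[
\Phi(U;\sigma,P)=\nabla\eta(U)\cdot R(U;\sigma,P)-q(U)+\sigma\eta(U),\qquad\text{so that}\quad \nabla_U\Phi=D^2\eta\,R .
\]
By Hypothesis~\ref{h:entr}, along a viscous path $Y$ we have
\begin{equation}\label{e:diss}
\Phi(Y)'\ge c_K|R(Y)|\qquad\text{a.e. where $Y$ lies in the compact set }K\subset\Omega .
\end{equation}
The entropy inequality says that $S(\xi)=\xi\eta(V)-q(V)$ satisfies $S'=\eta(V)+\mu$ for a nonnegative measure $\mu$. So $S$ has one-sided limits, and the cluster values at $\xi$ satisfy
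\begin{equation}\label{e:S}
\Phi\big(U^\pm;\xi,P(\xi)\big)=S(\xi^\pm).
\end{equation}
Let $\eta(V|U)=\eta(V)-\eta(U)-\nabla\eta(U)\cdot(V-U)$. By convexity, for $U$ near $0$ and every $V\in\Omega$,
\begin{equation}\label{e:conv}
\eta(V|U)\ge c\min\{|V-U|,|V-U|^2\}.
\end{equation}
For fixed $U$, using $P'=-V$, we compute
\begin{equation}\label{e:rel}
\frac{d}{d\xi}\Big[\Phi\big(U;\xi,P(\xi)\big)-S(\xi)\Big]=-\eta(V|U)-\mu .
\end{equation}
The same identity holds if $U$ is a Lipschitz function of $\xi$ with $\nabla_U\Phi\cdot U'=0$.

\begin{lemma}\label{l:entropy}
Let $\Lambda=1+\max_j|\lambda_j^*|$. For small $\delta$ the following holds.
\begin{enumerate}
\item $|P(\xi)|\le C\delta(1+\xi)$ for $\xi\ge0$, and $|S(\xi^\pm)|\le C\delta$ for $0\le\xi\le\Lambda$.
\item Let $Y$ be the boundary layer, or a viscous path of a jump with speed at most $\Lambda$. Then $|R(Y)|\le C_K\delta$ wherever $Y$ lies in a compact set $K\subset\Omega$.
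\item Fix a small $\theta>0$. If $\delta$ is small enough, then on each interval of $]0,+\infty[$ at distance at least $\theta$ from all the $\lambda_j^*$, the function $V$ is constant and $|V|\le C_\theta\delta$. If the boundary is not characteristic, then $|W|\le C\delta$ and $V$ has no jump at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a viscous path with $|\sigma|\le\Lambda$ passes through a point of $K$ where $|R|=\varrho>0$. Then $|R|\ge\varrho/2$ along a further arc of length $c_K\min\{1,\varrho\}$, and the path cannot end on this arc. By~\eqref{e:diss},
\begin{equation}\label{e:gain}
\text{$\Phi$ increases along the path by at least }c_K\,\varrho\min\{1,\varrho\}.
\end{equation}
Write $\Phi_0=\Phi(\cdot\,;0,P(0))$. For $U=U_0$, the bracket in~\eqref{e:rel} vanishes for large $\xi$. Since $S(0^-)=\Phi_0(\underline U)$, we obtain
\begin{equation}\label{e:total}
\int_0^{\infty}\eta(V|U_0)\,d\xi+\mu\big([0,+\infty[\big)+\big[\Phi_0(\underline U)-\Phi_0(U_D)\big]=\Phi_0(U_0)-\Phi_0(U_D)\le C\delta(\delta+\varrho),
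\end{equation}
where now $\varrho=|R(U_D;0,P(0))|$. By~\eqref{e:gain}, the third term on the left is at least $c\varrho\min\{1,\varrho\}$. Hence $\varrho\le C\delta$. So $|P(0)|\le C\delta$, and each of the three terms is at most $C\delta^2$. Assertion (2) follows from~\eqref{e:gain} and~\eqref{e:S}. By~\eqref{e:conv}, $|V-U_0|\le\delta+C\eta(V|U_0)/\delta$, which gives the bound on $P$. The bound on $S$ follows from~\eqref{e:rel} with $U=U_0$.

To prove (3), let $J$ be a maximal interval of $[0,+\infty[$ at distance at least $\theta/2$ from all the $\lambda_j^*$. On $J$ we have $|(A-\xi)^{-1}|\le C_\theta/(1+\xi)$. So $R(\cdot\,;\xi,P(\xi))$ has exactly one zero $\hat U(\xi)$ in a ball $\ball_{c_\theta}$. It is locally Lipschitz and $|\hat U|\le C_\theta\delta$. Identity~\eqref{e:rel} holds with $U=\hat U(\xi)$, and the bracket vanishes a.e. where $|V|<c_\theta$. By~\eqref{e:total} this is the case outside a set of measure $C_\theta\delta^2$. Between two zeros of the bracket, \eqref{e:rel} forces $V=\hat U$ a.e., and then $(DF(V)-\xi)V'=0$ gives $V'=0$. This proves the first part of (3).

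If the boundary is not characteristic, then $|R(U;0,P(0))|\ge c|U|-C\delta$ near $0$. By (2) and continuity, $|W|\le C\delta$. So $\underline U=\hat U(0)$ and the bracket vanishes at $0^-$. Hence $V$ is constant across $\xi=0$.
\end{proof}

\subsection{A crossing lemma}

It remains to study $V$ near each eigenvalue $\lambda=\lambda_i^*\ge0$. We use the reduction of Section~\ref{s:red} with $\nu=(D^2\eta)^{-1}e_i$, so that $\nabla_U\Phi(\gamma)=He_i$. Set
\[
\varphi(a,\sigma,P)=\Phi\big(\gamma(a,\sigma,P);\sigma,P\big).
\]
We abbreviate the argument $(a,\xi,P(\xi))$ to $(a,\xi)$, and we set $\psi(a,\xi)=\varphi(a,\xi)-S(\xi)$. Since $\gamma\cdot e_i=a$, we get from~\eqref{e:rel}
\begin{equation}\label{e:psi}
\partial_a\psi=\partial_a\varphi=H,\qquad \partial_\xi\psi=-\eta\big(V\,|\,\gamma(a,\xi)\big)-\mu .
\end{equation}
So $\psi(a,\cdot)$ is nonincreasing, however large $V$ may be.

Let $Q_r=\,]-r,r[^n$. We take a new small parameter $\e$ with $\overline Q_{4\e}\subset\ball_\rho$, and then $\delta$ small depending on $\e$. Let $U\in Q_{4\e}$, $|\sigma-\lambda|\le\e$ and $|P|\le\e$, and write $\zeta=U-\gamma(u)\in e_i^\perp$. Then $R(U)=H(u)\nu(\gamma)+(A-\lambda+O(\e))\zeta$ and $\nabla_U\Phi(\gamma)\cdot\zeta=0$. Hence
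\begin{equation}\label{e:box}
|R(U)|\ge c\big(|\zeta|+|H(u)|\big),\qquad |\Phi(U)-\varphi(u)|\le C|\zeta|^2,\qquad |\partial_aH|\le C_1\e,
\end{equation}
with constants independent of $\e$.

\begin{lemma}\label{l:cross}
Let $\e$ be small and let $C_0>0$. There is $L=L(\e,C_0)$ such that the following holds for small $\delta$. Let $Y:[0,\ell]\to\Omega$ be a viscous path with $|\sigma-\lambda|\le\e$ and $|P|\le C_0\delta$, such that $|R(Y)|\le C_0\delta$ wherever $Y\in Q_{4\e}$. Let $Y(s)\in Q_{3\e}$, and assume that either $R(Y(0))=0$ or $s\ge L\delta$. Set $a=Y(s)\cdot e_i$, $s_-=\max\{0,s-L\delta\}$ and $s_+=\min\{\ell,s+L\delta\}$. Then
\begin{equation}\label{e:cross}
\Phi(Y(s_-))\le\varphi(a)\le\Phi(Y(s_+)).
\end{equation}
If $H(a)\ne0$, both inequalities are strict. If $H(a)=0$, then $\Phi(Y(s))=\varphi(a)$.
\end{lemma}

\begin{proof}
For small $\delta$, the path stays in $Q_{4\e}$ on $[s_-,s_+]$. There we set
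\[
D(t)=\Phi(Y(t))-\varphi(Y(t)\cdot e_i),\qquad g=\mathrm{sign}(D)\sqrt{|D|},\qquad h(t)=|H(Y(t)\cdot e_i)| .
\]
By~\eqref{e:box}, $|g|+h\le C|R(Y)|\le CC_0\delta$ and $|h'|\le C_1\e$. By~\eqref{e:diss} and~\eqref{e:box},
\[
D'\ge c|\zeta|-h\ge2\kappa|g|-h
\]
for some $\kappa>0$ independent of $\e$. So $g'\ge\kappa/2$ wherever $\kappa|g|>h$. We may assume that $C_1\e\le\kappa^2/4$.

Suppose that $\kappa g(s)>h(s)$. Then $\kappa g-h$ increases on $[s,s_+]$ at a rate of at least $\kappa^2/4$. If $s_+=\ell$, this contradicts $R(Y(\ell))=0$. If $s_+=s+L\delta$, it contradicts $|g|\le CC_0\delta$ when $L$ is large. The inequality $\kappa g(s)<-h(s)$ is excluded in the same way on $[s_-,s]$. Therefore
\begin{equation}\label{e:D}
|D(s)|\le h(s)^2/\kappa^2 .
\end{equation}
This settles the case $H(a)=0$.

Now let $h(s)>0$ and $d=h(s)/(2C_1\e)$. For $L$ large we have $d\le L\delta$. At distance at most $d$ from $s$ we have $h\ge h(s)/2$, so $R(Y)\ne0$. It follows that $[s-d,s+d]\subset[s_-,s_+]$. By~\eqref{e:diss} and~\eqref{e:box}, $\Phi(Y)$ increases by at least $c\,h(s)^2/\e$ on each half of this interval. For small $\e$ this exceeds the bound in~\eqref{e:D}.
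\end{proof}

By Lemma~\ref{l:entropy}, the paths considered below satisfy the bounds required in Lemma~\ref{l:cross}.

\subsection{Fields with a varying characteristic speed}

\begin{lemma}\label{l:nondeg}
Assume that the jumps of $V$ admit viscous paths, and that one of the following holds:
\begin{itemize}
\item[(i)] $\lambda_i$ is not constant on $\Gamma_i$;
\item[(ii)] $\Gamma_i$ is not closed, and $V$, $W$ and the paths lie in a fixed compact neighborhood $K$ of $0$.
\end{itemize}
Then there are arbitrarily small $\e$ such that, for small $\delta$, the function $V$ takes values in $Q_{2\e}$ on $[\lambda-\e,\lambda+\e]$ and its jumps there are Liu admissible. If $\lambda=0$, then $W$ takes values in $Q_{2\e}$ as well.
\end{lemma}

\begin{proof}
Let $J=[\lambda-\e,\lambda+\e]\cap[0,+\infty[$ and $Q=Q_{2\e}$. For each $\xi\in J$ and each pair of a left and a right cluster value at $\xi$, choose a viscous path joining them. Take the constant path if they coincide. If $\xi=0$, we let the path be preceded by the boundary layer, so that it starts at $U_D$. Let $\G$ be the union of all these paths. It contains $V(\xi)$ for a.e. $\xi\in J$. By Lemma~\ref{l:entropy}, in which $\theta$ is arbitrary,
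\begin{equation}\label{e:near}
F(U)-\lambda U=o(1)\quad\text{for $U\in\G$, uniformly on compact subsets of }\Omega .
\end{equation}

\step{1} We construct a continuous function $\hat u$ on $\G$ that equals $u$ on $\G\cap Q$ and takes only the values $\pm2\e$ on $\G\setminus Q$. Thus a path which leaves $Q$ through one face cannot come back through the opposite face.

Let $Z=\{U\in\Omega:F(U)=\lambda U\}$. Near a point of $Z$ where $\lambda_i=\lambda$, the matrix $DF-\lambda$ has rank at least $n-1$, so $Z$ is contained in a smooth curve. A short arc through such a point lies in $Z$ if and only if it is an integral curve of $r_i$ on which $\lambda_i=\lambda$. Near $0$ the set $Z$ is contained in the curve $\gamma(\cdot,\lambda,0)$. So $Z\cap\partial Q$ contains at most the two points $Y^\pm=\gamma(\pm2\e,\lambda,0)$, which are interior to the faces $u=\pm2\e$. Let $X(t)$ parameterize $\Gamma_i$ by arc length, with $X(0)=0$ and $X'(0)=e_i$. We look for a compact, relatively open subset $Z_+$ of $Z\setminus Q$ such that $Z_+\cap\partial Q=Z\cap\{Y^+\}$.

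Assume (i). Replacing $e_i$ by $-e_i$ if necessary, we may suppose that $\lambda_i(X(t))\ne\lambda$ for some $t>0$. Let $[0,t_0]$ be the maximal interval of nonnegative times on which $\lambda_i(X)=\lambda$. The curve that contains $Z$ near $X(t_0)$ has, beyond $X(t_0)$ and arbitrarily close to it, points outside $Z$. If $t_0=0$, we choose $\e$ so that $Y^+\notin Z$, and we take $Z_+=\emptyset$. If $t_0>0$, then $X$ is injective on $[0,t_0]$, because otherwise $\lambda_i$ would be constant on $\Gamma_i$. For small $\e$ we let $Z_+$ consist of $X([0,t_0])\setminus Q$, together with the points of $Z$ lying between $X(t_0)$ and one of the nearby points outside $Z$.

Assume (ii), and assume that (i) fails, so that $\Gamma_i\subset Z$. Then $X(t_0)\notin K$ for some $t_0>0$. Otherwise $X$ would have a limit point as $t\to+\infty$. Near this point $Z$ would be a single integral arc, which $X$ would traverse repeatedly, and $\Gamma_i$ would be closed. In this case we replace $Z$ by $Z\cap K$, and we take $Z_+=(X([0,t_0])\setminus Q)\cap K$.

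Let $O$ be an open neighborhood of $Z_+$, with compact closure in $\Omega$, such that $\overline O\cap(Z\setminus Q)=Z_+$. By~\eqref{e:near}, for small $\delta$ the set $\G$ does not meet $\partial O\setminus Q$. Moreover, each point of $\G\cap\partial Q$ either lies in $O$ and has $u=2\e$, or lies outside $\overline O$ and has $u=-2\e$. So we can set $\hat u=2\e$ on $(\G\setminus Q)\cap O$ and $\hat u=-2\e$ on the rest of $\G\setminus Q$.

\step{2} We show that $|\hat u(V)|\le\e$ a.e. on $J$. Suppose that the set $\{\xi\in J:\hat u(V(\xi))>\e\}$ has positive measure. Let $\xi_1<\xi_2$ be its essential infimum and supremum. By Lemma~\ref{l:entropy}(3), $V=o(1)$ near every nonzero endpoint of $J$. So one of the paths at $\xi_2$ starts where $\hat u\ge\e$ and ends where $\hat u\le\e$. Likewise, one of the paths at $\xi_1$ starts where $\hat u\le\e$ and ends where $\hat u\ge\e$. This is also true if $\xi_1=0$, since the paths then start at $U_D$.

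Both paths pass through a point of $Q$ with $u=\e$. For a path that starts at $U_D$, this happens after a length of at least $\e-\delta\ge L\delta$. So~\eqref{e:cross} and~\eqref{e:S} give
\[
\psi(\e,\xi_1^+)\le0\le\psi(\e,\xi_2^-).
\]
By~\eqref{e:psi}, $V=\gamma(\e,\xi)$ a.e. on $]\xi_1,\xi_2[$. Then $\hat u(V)=\e$ there, a contradiction. The bound $\hat u(V)\ge-\e$ is proved in the same way. Consequently $|\hat u|\le\e$ at both ends of each of our paths.

\step{3} We shorten the paths so that they lie in $Q$. Suppose that $\hat u(Y)$ attains the value $2\e$ on a path $Y$. Let $s_1<s_2$ be the first and the last time at which $\hat u(Y)=a:=3\e/2$. Then $s_2-s_1\ge\e>2L\delta$, and Lemma~\ref{l:cross} gives
\[
\varphi(a)\le\Phi\big(Y(s_1+L\delta)\big)\le\Phi\big(Y(s_2-L\delta)\big)\le\varphi(a).
\]
So $H(a)=0$ and $\Phi(Y(s_1))=\Phi(Y(s_2))$. By~\eqref{e:diss}, $R(Y)=0$ on $[s_1,s_2]$. Therefore $Y(s_1)=Y(s_2)=\gamma(a)$, and we can delete this loop. We then treat the value $-2\e$ in the same way. Along the boundary layer $R$ vanishes only at the end point, so no part of the layer is deleted. Hence $W$ and $\underline U$ lie in $Q$ if $\lambda=0$, and every jump with speed in $J$ admits a viscous path in $Q$.

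\step{4} Consider such a jump, say with $u^-<u^+$, and suppose that~\eqref{e:ole} fails. Then $H<0$ on an interval $]a_1,a_2[\,\subset[u^-,u^+]$ with $H(a_1)=H(a_2)=0$. Let $s_1<s_2$ be the first times at which the $i$-th component of the path from $U^-$ to $U^+$ equals $a_1$ and $a_2$. By Lemma~\ref{l:cross},
\[
\varphi(a_1)=\Phi(Y(s_1))\le\Phi(Y(s_2))=\varphi(a_2).
\]
This contradicts $\partial_a\varphi=H<0$ on $]a_1,a_2[$.
\end{proof}

\subsection{Linearly degenerate fields}

Here the entropy inequality is the only condition needed on the jumps.

\begin{lemma}\label{l:ld}
Assume that the $i$-th field is linearly degenerate near $0$, and let $\e$ be small. For small $\delta$, on $[\lambda-\e,\lambda+\e]$ the function $V$ consists of at most two constant states of size $o(1)$, separated by a Liu admissible jump. If $\lambda=0$, then $W=o(1)$.
\end{lemma}

\begin{proof}
Let $\xi_\pm=\lambda\pm\e$. By Lemma~\ref{l:entropy}(3), $V$ equals a constant $U^+=o(1)$ near $\xi_+$. Hence $\psi(u^+,\xi_+)=0$.

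\step{1} Suppose that $H=\partial_aH=0$ at a point $(a,\sigma,P)$. Differentiating~\eqref{e:gamma} gives $\sigma=\lambda_i(\gamma)$, and then $H(\cdot,\sigma,P)\equiv0$ by~\eqref{e:hug}. By~\eqref{e:lin}, the map $(H,\partial_aH)$ is a submersion at $(0,\lambda,0)$. Since $\partial_a^2H$ vanishes on its zero set, near that point we have
\[
|\partial_a^2H|\le C\big(|H|+|\partial_aH|\big).
\]
The solutions of this inequality with unit norm form a compact subset of $C^1([-\e,\e])$. By Gronwall's Lemma, none of them vanishes on an interval. So for each nondegenerate interval $I\subset[-\e,\e]$,
\begin{equation}\label{e:harn}
\int_I|H|\,da\ge c_{I,\e}\max_{|a|\le\e}|H| .
\end{equation}

\step{2} Let $\lambda=0$, fix $0<\theta\le\e$, and suppose that the boundary layer $Y$ leaves $Q_\theta$. While it is in $Q_\theta$, we have $|\pi Y|\le C(\theta^2+\delta)$ by Lemma~\ref{l:entropy}, \eqref{e:lin} and~\eqref{e:box}. So it leaves through a face $u=\pm\theta$. After the time $2L\delta$, its $i$-th component therefore covers $[\theta/2,\theta]$ or $[-\theta,-\theta/2]$.

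Let $N=\max_{|a|\le\e}|H(a,0)|$ and $\Delta=\Phi_0(\underline U)-\Phi_0(Y(2L\delta))$. We have $\Delta>0$, because $R\ne0$ along the layer. By~\eqref{e:diss}, \eqref{e:box} and~\eqref{e:harn}, $\Delta\ge c_{\theta,\e}N$.

On the other hand, $\psi(u^+,0^-)\ge\psi(u^+,\xi_+)=0$ means that $\Phi_0(\underline U)\le\varphi(u^+,0)$. Lemma~\ref{l:cross} at $s=L\delta$ gives $\Phi_0(Y(2L\delta))\ge\varphi(b,0)$, where $b=Y(L\delta)\cdot e_i=o(1)$. Hence $\Delta\le|u^+-b|\,N=o(1)N$. For small $\delta$ this is a contradiction. So $W=o(1)$.

\step{3} In all cases, $V$ now equals a constant $U^-=o(1)$ near $\xi_-$, and $P=o(1)$ on $[\xi_-,\xi_+]$. For a.e. $\xi$ such that $V(\xi)\in Q_\e$, we have $\psi(u(\xi),\xi)=0$ and, by~\eqref{e:hug},
\[
\partial_a\psi(a,\xi)=m\,\big(a-u(\xi)\big)\big(\lambda_i(V(\xi))-\xi\big).
\]
If $\xi\ge\lambda_i(V(\xi))$, it follows that $\psi(u^+,\xi)\le0=\psi(u^+,\xi_+)$. By~\eqref{e:psi}, $V=\gamma(u^+,\cdot)$ a.e. on $[\xi,\xi_+]$, and then~\eqref{e:transport} shows that $V=U^+$ there. In the same way, if $\xi\le\lambda_i(V(\xi))$, then $V=U^-$ on $[\xi_-,\xi]$.

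Let $[\xi_-,\xi_1]$ and $[\xi_2,\xi_+]$ be the maximal intervals on which $V=U^-$ and $V=U^+$ a.e., respectively. Suppose that $\xi_1<\xi_2$. By the above, $V\notin Q_\e$ a.e. on $]\xi_1,\xi_2[$. Set
\[
E=\int_{\xi_1}^{\xi_2}\big|V-\gamma(u^+,\xi)\big|\,d\xi>0 .
\]
We have $\psi(u^+,\xi_2^+)=\psi(u^-,\xi_1^-)=0$. So~\eqref{e:conv}, \eqref{e:psi}, and~\eqref{e:hug} with $U=U^-$ give
\[
c_\e E\le\psi(u^+,\xi_1^-)=\int_{u^-}^{u^+}H(a,\xi_1)\,da\le4\,|u^+-u^-|\,|H(u^+,\xi_1)| .
\]
Since $H(u^+,\xi_2)=0$, identity~\eqref{e:transport} gives $|H(u^+,\xi_1)|\le CE$. Thus $c_\e E\le o(1)E$, which is impossible. So $\xi_1\ge\xi_2$, and $V$ has at most one jump. This jump is Liu admissible because $\sigma_i(\cdot,U^+)$ is constant.
\end{proof}

\subsection{Conclusion of the proofs}

By Lemma~\ref{l:imply}, Theorem~\ref{t:local} applies. By Section~\ref{s:man}, the jumps of its solution admit viscous paths of size $O(\delta)$. This solution is an entropy solution. Indeed, by the chain rule for functions of bounded variation, the measure $S'-\eta(V)$ is concentrated on the jumps, and its atoms are nonnegative by~\eqref{e:diss} and~\eqref{e:S}. So it belongs to all the classes in Theorems~\ref{t:global} and~\ref{t:compact}.

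Conversely, let $(V,W)$ be a solution as in Theorem~\ref{t:global} or Theorem~\ref{t:compact}(1). For each $i$ with $\lambda_i^*\ge0$, either Lemma~\ref{l:nondeg} or Lemma~\ref{l:ld} applies. Together with Lemma~\ref{l:entropy}(3), they show that for small $\delta$ the solution takes values in $\ball_\rho$ and has Liu admissible jumps. So it is the solution of Theorem~\ref{t:local}.

For Theorem~\ref{t:compact}(2) we again use Lemmas~\ref{l:entropy}(3) and~\ref{l:ld}. It remains to consider an eigenvalue $\lambda=\lambda_i^*\ge0$ for which $0$ is the only solution of~\eqref{e:sonic} in $K$. By Lemma~\ref{l:entropy}(1),(3),
\[
F(V)-\lambda V=o(1),\qquad q(V)-\lambda\eta(V)=o(1)\qquad\text{a.e. on }[\lambda-\e,\lambda+\e]\cap[0,+\infty[ .
\]
Since $K$ is compact, $V=o(1)$ there. If $\lambda=0$, then $\Phi_0(W)$ lies between $\Phi_0(U_D)$ and $S(0^-)$, so it is $O(\delta)$. By Lemma~\ref{l:entropy}(2), $F(W)$ and $q(W)$ are then $o(1)$ wherever $W\in K$. So $W$ cannot reach any fixed small sphere around $0$, that is, $W=o(1)$. Theorem~\ref{t:local} applies once more. \qed

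\section{Proof of Theorem~\ref{t:ex}}\label{s:ex}

In both examples $F=\nabla G$, $\eta=|U|^2/2$ and $q=U\cdot\nabla G-G$. It suffices to construct boundary layers from $U_D^j$ to $U_0^j$ that leave $\ball_\rho$. Indeed, if the solution of Theorem~\ref{t:local} were also equal to $U_0^j$ for $\xi>0$, it would have $P(0)=F(U_0^j)$. Its boundary layer would then solve the same Cauchy problem, and would leave $\ball_\rho$.

\subsection{An example in $\R^3$}

Let $U_*=0$ and $U=(x_1,x_2,x_3)$. Choose smooth functions $\chi_j$ with disjoint compact supports, such that $\chi_j=1$ near $1/j$. Choose smooth functions $\phi_j$, bounded together with each of their derivatives, such that
\[
\phi_j'<0\ \text{ for }|x_1|<1/j,\qquad \phi_j'>0\ \text{ for }|x_1|>1/j,\qquad \phi_j(+\infty)<\phi_j(-\infty).
\]
Set
\[
G(U)=x_2x_3+\sum_j\e_j\,\chi_j(x_2)\,\phi_j(x_1).
\]
If the numbers $\e_j>0$ are small enough, then $G$ is smooth and the eigenvalues of $D^2G$ are within $1/4$ of $-1$, $0$ and $1$ on all of $\R^3$. Let
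\[
U_0^j=(-1/j,1/j,0),\qquad U_D^j=(2/j,1/j,0).
\]
In an open slab around $x_2=1/j$ on which $\chi_j=1$, we have
\[
F(U)-F(U_0^j)=\nabla\Phi_j(U),\qquad \Phi_j(U)=(x_2-1/j)\,x_3+\e_j\phi_j(x_1).
\]
On the line $\{x_2=1/j,\ x_3=0\}$ this vector field is tangent to the line. It points towards increasing $x_1$ for $|x_1|>1/j$. We now join the two ends of the line by an arc along which $\Phi_j$ increases.

Take a smooth embedded plane arc $(x_1(t),x_3(t))$, $t\in[0,3]$, outside the disc of radius $j+2$. We require that $x_1'>0$ on $[0,1]\cup[2,3]$, that $x_1>j+2$ on $[0,1]$ and $x_1<-j-2$ on $[2,3]$, that $x_3>0$ on $[1,2]$, and that $x_3=0$ near $t=0$ and $t=3$. Since $\phi_j(x_1(1))<\phi_j(x_1(2))$, there is a smooth function $\theta$ on $[0,3]$ with $\theta'>0$ that equals $\phi_j(x_1(t))$ on $[0,1]\cup[2,3]$. Define
\[
x_2(t)=\frac1j+\e_j\,\frac{\theta(t)-\phi_j(x_1(t))}{x_3(t)}\quad\text{on }[1,2],\qquad x_2(t)=\frac1j\quad\text{elsewhere}.
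\]
For small $\e_j$ the resulting arc lies in the slab, and $\Phi_j=\e_j\theta(t)$ along it.

Let $\tau$ be the unit tangent of the arc and let $\mathbf n=\nabla\Phi_j/|\nabla\Phi_j|$. Then $\tau\cdot\mathbf n>0$. Along the arc set
\[
B=I-\tau\otimes\tau+\mathbf n\otimes\mathbf n .
\]
This matrix is symmetric and positive definite, $B\tau$ is a positive multiple of $\nabla\Phi_j$, and $B=I$ near the ends of the arc. Using a cutoff, extend $B$ to a smooth field of symmetric positive definite matrices. We take it equal to $I$ outside a thin neighborhood of the arc, and on the two segments that join the ends of the arc to $U_D^j$ and $U_0^j$. These neighborhoods lie in disjoint slabs and go to infinity with $j$. So a single smooth $B$ on $\R^3$ serves for all $j$.

The solution of $B(W)W'=F(W)-F(U_0^j)$ that starts at $U_D^j$ runs along the line towards increasing $x_1$. It then follows the arc, returns to the line at a point with $x_1<-j-2$, and converges to $U_0^j$. This proves part (1).

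\subsection{An example with a closed contact curve}

Write points of $\R^3$ as $X=(w,z)\in\mathbb C\times\R$. Let $g(r)=r(r^2-1)e^{\mathrm{i}r^2}$. Its derivative
\[
g'(r)=e^{\mathrm{i}r^2}\big[3r^2-1+2\mathrm{i}r^2(r^2-1)\big]
\]
is a smooth function of $r^2$ and never vanishes. Consider the smooth map
\[
\Theta_0(w,z)=w\big[(|w|^2-1)e^{\mathrm{i}|w|^2}+\mathrm{i}z\,g'(|w|)\big].
\]
It vanishes on the circle $\Gamma=\{|w|=1,\ z=0\}$. It has real rank $2$ at every point of the plane $z=0$. Indeed, at $w=re^{\mathrm{i}\vartheta}\ne0$ its derivatives in $r$ and $z$ are $e^{\mathrm{i}\vartheta}g'(r)$ and $\mathrm{i}re^{\mathrm{i}\vartheta}g'(r)$, while $\Theta_0(w,0)=-w+O(|w|^3)$ near $w=0$.

Set $\Theta=(\mathrm{Re}\,\Theta_0,\ \kappa\,\mathrm{Im}\,\Theta_0)$. For small $\kappa>0$, the singular values of $D\Theta$ satisfy $d_1>d_2>0$ on the disc $\{|w|\le2,\ z=0\}$. Let $G_0(X,p)=p\cdot\Theta(X)$ for $p\in\R^2$. On this disc and for $p=0$, the Hessian of $G_0$ has the distinct eigenvalues $0$, $\pm d_1$, $\pm d_2$. So for small $h$ the flux $\nabla G_0$ is strictly hyperbolic on the closure of the convex set
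\[
\Omega=\{|w|<2,\ |z|<h,\ |p|<h\}\subset\R^5 .
\]
Let $U_*$ be the point $w=1$, $z=0$, $p=0$.

Take distinct nonzero vectors $c_j\to0$ in $\R^2$, all small. Since $\Theta$ is a submersion along $\Gamma$, the level sets $\{\Theta=c_j\}$ contain disjoint closed curves $\Gamma^j$ converging to $\Gamma$. On $\Gamma^j$ choose a smooth function with exactly two critical points, both tending to $(1,0)$ as $j\to\infty$. Extend it near $\Gamma^j$ by the nearest point projection, and then cut it off. We obtain functions $\phi_j(X)$ with disjoint supports such that $\nabla\phi_j$ is tangent to $\Gamma^j$ along $\Gamma^j$.

Let $G=G_0+\sum_j\e_j\phi_j$, with $\e_j>0$ so small that $G$ is smooth and $F=\nabla G$ is strictly hyperbolic on $\Omega$. On $\Gamma^j\times\{0\}$ we have $F-(0,c_j)=(\e_j\nabla\phi_j,0)$. So this curve is invariant for $W'=F(W)-(0,c_j)$. It carries exactly two equilibria, and the long arc between them is a heteroclinic orbit. Let $U_0^j$ be the final point of this orbit, and let $U_D^j$ be a point of the orbit within $1/j$ of its initial point, measured along the orbit. The boundary layer from $U_D^j$ to $U_0^j$, with $B=I$, runs around almost all of $\Gamma^j\times\{0\}$ and stays in a fixed compact subset of $\Omega$. This proves part (2). \qed

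\end{document}
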